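\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{\ge 0}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}

\title{A Weighted Ryser Theorem for $3$-Partite Hypergraphs\\ and Linear Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monotone submodular cost allocation with $k$ agents is the unit-weight case of the integer dual of weighted $k$-polymatroid intersection.
Mizutani determined how far this integer dual can be from its linear relaxation.
In this paper, we compare it directly with the integer primal.
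We show that every $3$-partite hypergraph with nonnegative integer edge weights $w$ has an integer $w$-cover whose size is at most twice the maximum weight of a matching.
This proves the weighted Ryser conjecture for $k=3$, and the factor $2$ is optimal.
We extend the result to vertex capacities and to any three polymatroids that are linear over a common field.
The main tool is a weighted analogue of the Hall theorem of Aharoni and Haxell, which we prove by linear algebra.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $E$ be a finite set and $k\ge 2$ an integer.
A \textit{polymatroid function} is a monotone submodular function $f:2^E\to\Zp$ with $f(\emptyset)=0$.
We write $x(S):=\sum_{e\in S}x(e)$, and $\chi_S$ for the characteristic vector of $S$.
Polymatroid functions $f_1,\ldots,f_k$ and a weight vector $w\in\Zp^E$ define a dual pair of integer programs:
\begin{align*}
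\nu&:=\max\left\{w^\top x\ \middle|\ x\in\Zp^E,\ x(S)\le f_i(S)\text{ for all }S\subseteq E\text{ and all }i\right\},\\
\tau&:=\min\Big\{\sum_{i,S}y_i(S)f_i(S)\ \Big|\ y_1,\ldots,y_k\in\Zp^{2^E},\ \sum_{i,S}y_i(S)\chi_S\ge w\Big\}.
\end{align*}
The first is weighted $k$-polymatroid intersection.
For $w=\mathbf 1$, the second is the monotone case of minimum submodular cost allocation \cite{ce,mizutani}.
The two linear relaxations have a common value $\tau^*$, and $\nu\le\tau^*\le\tau$.

For $k=2$, Edmonds' theorem \cite{edmonds} gives $\nu=\tau$.
For larger $k$, the two inequalities have been studied separately.
Mizutani \cite{mizutani}, extending a theorem of Lov\'asz \cite{lovasz}, proved that $\tau\le(k/2)\tau^*$ and that the factor is tight.
Linhares, Olver, Swamy, and Zenklusen \cite{losz} proved $\tau^*\le 2\nu$ for three matroids, which is also tight.
For $k=3$ these bounds multiply to $\tau\le3\nu$, which the greedy algorithm already gives.
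Our aim is the sharp min-max inequality for $k=3$ in which both sides are integral.

\paragraph*{The weighted Ryser conjecture.}
A hypergraph $H=(V,E)$ is \textit{$k$-partite} if $V$ has a partition $V_1,\ldots,V_k$ such that every edge is nonempty and has at most one vertex in each part.
For $w\in\Zp^E$, a \textit{$w$-cover} is a vector $y\in\Zp^V$ with $y(e)\ge w(e)$ for every edge $e$, where $y(e):=\sum_{v\in e}y(v)$.
Let $\tau_w(H)$ be the minimum of $y(V)$ over all $w$-covers, and let $\nu_w(H)$ be the maximum weight of a matching.
The weighted Ryser conjecture \cite[Conjecture 10.18]{abgk} asserts that
\begin{align}
\label{eq:ryser}
\tau_w(H)\le(k-1)\,\nu_w(H)
\end{align}
for every $k$-partite hypergraph $H$.
The case $k=2$ is Egerv\'ary's theorem \cite{egervary}.
The case $w=\mathbf 1$ is Ryser's conjecture, which Aharoni \cite{aharoni} proved for $k=3$ by a topological method.
Ryser's conjecture was recently disproved for infinitely many $k$ \cite{openai}, and it is not known to hold for any $k\ge4$.

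For $k=3$, then, (\ref{eq:ryser}) was known for unit weights, and it was known for fractional covers by a theorem of F\"uredi, Kahn, and Seymour \cite{fks}.
Aharoni, Berger, Guo, and Kotlar \cite{abgk} point out that the topological method has not been made to work with weights.
We know of no earlier factor below $3$.

\paragraph*{Our results and techniques.}
Our first result proves (\ref{eq:ryser}) for $k=3$.
It allows capacities $c\in\Zp^V$, and the vertices of one part may even be charged twice.
A \textit{$c$-matching} is a vector $x\in\Zp^E$ with $\sum_{e\ni v}x(e)\le c(v)$ for every $v\in V$.

\begin{theorem}
\label{thm:ryser}
Let $H=(V,E)$ be a $3$-partite hypergraph, $w\in\Zp^E$, and $c\in\Zp^V$.
There exist a $w$-cover $y$ and a $c$-matching $x$ such that
\[
2\sum_{v\in V_1}c(v)y(v)+\sum_{v\in V_2\cup V_3}c(v)y(v)\le 2\,w^\top x .
\]
In particular, $\tau_w(H)\le 2\nu_w(H)$.
\end{theorem}

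The factor $2$ is best possible.
The covering problem in Theorem \ref{thm:ryser} is the minimum-weight $b$-vertex cover problem of \cite{mizutani}, with $b=w$ and integer costs $c$.

A polymatroid function $f$ is \textit{linear} over a field $\F$ if there are subspaces $U_e$ of an $\F$-vector space with $f(S)=\dim\sum_{e\in S}U_e$.
Rank functions of graphic matroids and coverage functions with nonnegative integer weights are linear over every field.
For $p\in\Zp^E$, let
\[
\hat f(p):=\sum_{s\ge1}f(\{e\in E\mid p(e)\ge s\})
\]
be the Lov\'asz extension of $f$.

\begin{theorem}
\label{thm:poly}
Let $f_1,f_2,f_3$ be polymatroid functions that are linear over the same field, and let $w\in\Zp^E$.
There exist $q_1,q_2,q_3\in\Zp^E$ such that
\[
q_1+q_2+q_3\ge w\qquad\text{and}\qquad 2\hat f_1(q_1)+\hat f_2(q_2)+\hat f_3(q_3)\le2\nu .
\]
The level sets of $q_1,q_2,q_3$ form an integer dual solution, so $\tau\le2\nu$.
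\end{theorem}

We derive Theorem \ref{thm:ryser} from a Hall-type theorem for arbitrary graphs.
Let $G$ be a simple graph with vertex set $E$, and let $u\in\Zp^E$.
For a stable set $J$, let $\gamma_J(u)$ be the minimum size of a multiset of vertices that contains at least $u(j)$ neighbors of each $j\in J$.
We put $\gamma_J(u):=\infty$ if no such multiset exists.
Let $\gamma(G,u)$ be the maximum of $\gamma_J(u)$ over all stable sets $J$.

\begin{theorem}
\label{thm:hall}
Let $G$ be a graph on $E$, let $M$ be a linear matroid on $E$ with rank function $r$, and let $w\in\Zp^E$.
There exists a set $I$ that is stable in $G$, is independent in $M$, and satisfies
\[
w(I)\ge\min\left\{\hat r(p)+\gamma(G,w-p)\ \middle|\ p\in\mathbb Z^E,\ 0\le p\le w\right\}.
\]
\end{theorem}

The proof replaces the independence complex of $G$ by a chain complex of polynomials.
A chain of degree $n$ lives on $n$-tuples of vertices, and an occurrence of $e$ carries a variable $z$ with $z^{w(e)}=0$.
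The boundary operator depends on a polynomial vector $\lambda(t)$.
The orders of vanishing of $\lambda$ at $t=0$ form the vector $p$, and this is why $p$ is integral.
We show that the complex is exact in degrees below $\gamma(G,w-p)$.
An eigenvalue argument, which takes the place of Sperner's lemma, then yields a long nonzero product of boundary operators.
Such a product is a coefficient of a polynomial divisible by a graph polynomial.
An inclusion-exclusion identity turns this coefficient into a heavy stable set.

For Theorem \ref{thm:poly}, we replace the graph polynomial by two complexes of determinants.
Our proofs do not give polynomial-time algorithms.
They also use linearity in an essential way, and we leave open whether $\tau\le2\nu$ holds for three arbitrary polymatroid functions.

\paragraph*{Related work.}
Aharoni's proof combines K\H{o}nig's theorem with the Hall theorem of Aharoni and Haxell \cite{ah}.
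Our deduction of Theorem \ref{thm:ryser} follows the same plan, and the use of a stable set that is hard to dominate comes from \cite{ah}.
Aharoni and Berger \cite{ab} proved $\tau\le2\nu$ for three arbitrary matroids when $w=\mathbf 1$.
The closest weighted result is the theorem of Aharoni, Berger, and Ziv \cite{abz} on independent transversals, which generalizes a theorem of Haxell.
Its condition concerns domination of all vertices, rather than of a stable set.
Other weighted problems of this kind appear in \cite{ag,akz}.
For the fractional question with general $k$, Cong and Zhao \cite{cz} proved $\tau^*\le(k-1+1/k)\nu$ for matroids.

On the algebraic side, coefficients of graph polynomials were used for coloring by Alon and Tarsi \cite{at}.
Li and Li \cite{lili} related the stability number to the vanishing of these polynomials on diagonals.
Our chain spaces are modeled on the functional realizations of Feigin and Stoyanovsky \cite{fs}.
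Lemmas \ref{lem:pencil} and \ref{lem:pencil2} are in the spirit of Green's linear syzygy theorem \cite{green}, and the determinantal complexes are those of Eagon and Northcott \cite{en}.

\paragraph*{Organization.}
Section \ref{sec:hall} proves Theorem \ref{thm:hall}.
Section \ref{sec:app} applies it to rainbow matchings, proves Theorem \ref{thm:ryser}, and shows tightness.
These two sections use only linear algebra and Egerv\'ary's theorem.
Section \ref{sec:poly} proves Theorem \ref{thm:poly}.

\section{Weighted Hall theorem}
\label{sec:hall}
In this section, we prove Theorem \ref{thm:hall}.
Extending the field does not change a linear matroid, so we assume throughout that $\F$ is algebraically closed.
We write $[z^\beta]F$ for the coefficient of the monomial $z^\beta$ in $F$, and $[n]:=\{1,\ldots,n\}$.
For $I\subseteq[n]$, define the diagonal
\[
\Delta_I:=\{z\in\F^n\mid z_i=z_j\text{ for all }i,j\in I\}.
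\]
We begin with two lemmas that do not involve graphs.

\begin{lemma}
\label{lem:diag}
Let $u_1,\ldots,u_n$ be positive integers and $F\in\F[z_1,\ldots,z_n]$.
If $[z_1^{u_1-1}\cdots z_n^{u_n-1}]F\ne0$, then there exists $I\subseteq[n]$ such that $\sum_{i\in I}u_i\ge n$ and $F$ does not vanish identically on $\Delta_I$.
\end{lemma}
\begin{proof}
Let $d:=\sum_i(u_i-1)$.
For $S\subseteq[n]$, let $\sigma_S$ be the sum of $[z^\beta]F$ over all $\beta$ such that $|\beta|=d$ and $\beta_i\ge u_i$ for every $i\in S$.
The only $\beta$ with $|\beta|=d$ and $\beta_i<u_i$ for all $i$ is $(u_1-1,\ldots,u_n-1)$.
By inclusion-exclusion,
\[
\sum_{S\subseteq[n]}(-1)^{|S|}\sigma_S=[z_1^{u_1-1}\cdots z_n^{u_n-1}]F\ne0 .
\]
Take $S$ with $\sigma_S\ne0$, and let $I:=[n]\setminus S$.
The sum defining $\sigma_S$ is nonempty, so $\sum_{i\in S}u_i\le d$.
This is equivalent to $\sum_{i\in I}u_i\ge n$.

The conditions defining $\sigma_S$ depend on $(\beta_i)_{i\in I}$ only through its sum.
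Hence $\sigma_S$ is a sum of coefficients of the polynomial obtained from $F$ by substituting one variable for all $z_i$ with $i\in I$.
That polynomial is therefore nonzero.
\end{proof}

We say that a subset of a finite-dimensional vector space has \textit{codimension at least $c$} if it is contained in a finite union of linear subspaces, each of codimension at least $c$.

\begin{lemma}
\label{lem:pencil}
Let $L,C_0,C_1,\ldots$ be finite-dimensional vector spaces with $C_0=\F$, and put $C_{-1}:=0$.
Let $\iota_\lambda:C_n\to C_{n-1}$ be linear maps that depend linearly on $\lambda\in L$ and satisfy $\iota_\lambda^2=0$.
Let $K\in\Zp$.
Suppose that for each $n<K$, the set of $\lambda$ for which $(C,\iota_\lambda)$ is not exact at $C_n$ has codimension at least $K-n$.
Then $\iota_{\lambda^K}\cdots\iota_{\lambda^1}:C_K\to C_0$ is nonzero for some $\lambda^1,\ldots,\lambda^K\in L$.
\end{lemma}
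\begin{proof}
We use induction on $K$, the case $K=0$ being trivial.
Expanding $\iota_{\lambda+\mu}^2=0$ shows that the maps anticommute.
Let $B_n$ be the exceptional set in degree $n$.
Since $\F$ is infinite, we can choose $\mu\notin B_0\cup\cdots\cup B_{K-1}$.
Let $C'_n:=\ker(\iota_\mu|_{C_n})$.
Then $C'_0=\F$, every $\iota_\lambda$ maps $C'_n$ to $C'_{n-1}$, and
\begin{align}
\label{eq:onto}
C'_n=\iota_\mu(C_{n+1})\qquad\text{for }n\le K-1 .
\end{align}

We claim that $(C',\iota_\lambda)$ is exact at $C'_n$ whenever $n\le K-2$ and $\lambda\notin B_n+\F\mu$.
Let $\mathcal H$ be its homology at $C'_n$.
For a cycle $f\in C'_n$, use (\ref{eq:onto}) to write $f=\iota_\mu g$, and define $\delta[f]:=[\iota_\lambda g]$.
The element $\iota_\lambda g$ is a cycle of $C'$, because $\iota_\mu\iota_\lambda g=-\iota_\lambda f=0$ and $\iota_\lambda^2=0$.
Changing $g$ by an element of $C'_{n+1}$ changes $\iota_\lambda g$ by a boundary.
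If $f=\iota_\lambda h$ with $h\in C'_{n+1}$, then $h=\iota_\mu h'$ by (\ref{eq:onto}), and the choice $g=-\iota_\lambda h'$ gives $\iota_\lambda g=0$.
Thus $\delta$ is a well-defined endomorphism of $\mathcal H$.

Take any $s\in\F$ and any cycle $f\in C'_n$.
We have $(\iota_\lambda+s\iota_\mu)f=0$ and $\lambda+s\mu\notin B_n$.
Hence $f=(\iota_\lambda+s\iota_\mu)g$ for some $g\in C_{n+1}$.
The element $f':=\iota_\mu g$ lies in $C'_n$, and
\[
\iota_\lambda f'=-\iota_\mu\iota_\lambda g=-\iota_\mu(f-s\iota_\mu g)=0 .
\]
Moreover, $(\delta+s)[f']=[\iota_\lambda g+s\iota_\mu g]=[f]$.
So $\delta+s$ is surjective for every $s$, and $\delta$ has no eigenvalue.
As $\mathcal H$ is finite-dimensional and $\F$ is algebraically closed, $\mathcal H=0$.
This proves the claim.

The set $B_n+\F\mu$ has codimension at least $K-1-n$.
By induction, some product of $K-1$ of the maps is nonzero on $C'_{K-1}=\iota_\mu(C_K)$.
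Composing this product with $\iota_\mu$ completes the proof.
\end{proof}

We now construct the complex to which Lemma \ref{lem:pencil} will be applied.
Let $M$ be represented by vectors $a_e$ $(e\in E)$ in a finite-dimensional space $U$.
Fix a positive integer $W\ge\max_e w(e)$.
Let $L$ be the space of polynomials $\lambda(t)$ of degree less than $W$ with coefficients in $U^*$.
For $\lambda\in L$ and $e\in E$, define
\[
\lambda_e(t):=\langle\lambda(t),a_e\rangle,\qquad p_\lambda(e):=\max\{s\le w(e)\mid t^s\text{ divides }\lambda_e(t)\}.
\]

\begin{lemma}
\label{lem:codim}
For $0\le p\le w$, the set $\{\lambda\in L\mid p_\lambda\ge p\}$ is a subspace of codimension $\hat r(p)$.
\end{lemma}
\begin{proof}
The condition says that for each $s\in[W]$, the coefficient of $t^{s-1}$ in $\lambda$ annihilates every $a_e$ with $p(e)\ge s$.
This imposes $r(\{e\mid p(e)\ge s\})$ independent equations on that coefficient.
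\end{proof}

Let $T_e:=\F[z]/(z^{w(e)})$ and $T:=\bigoplus_{e\in E}T_e$.
An element $F\in T^{\otimes n}$ is a family of components
\[
F_{\be}\in R_{\be}:=\F[z_1,\ldots,z_n]/(z_1^{w(e_1)},\ldots,z_n^{w(e_n)}),\qquad \be=(e_1,\ldots,e_n)\in E^n .
\]
We call $e_i$ the \textit{label} of the variable $z_i$.
Labels may repeat, and permutations always move variables together with their labels.
Let $C_n:=\Lambda^nT$, identified with the subspace of $T^{\otimes n}$ spanned by the signed sums $\sum_\pi\operatorname{sgn}(\pi)x_{\pi(1)}\otimes\cdots\otimes x_{\pi(n)}$.
We call these tensors \textit{alternating}.

We use three elementary facts, valid in every characteristic.
Multiplication by a permutation-invariant family of polynomials preserves alternating tensors.
A linear functional that is symmetric in two positions kills them.
Finally, applying a functional $\kappa$ in the first position is the usual contraction, which satisfies
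\begin{align}
\label{eq:homotopy}
\kappa(g\wedge F)+g\wedge\kappa(F)=\kappa(g)F
\end{align}
for every $g$ of degree one.
The last identity remains true over a commutative algebra of operators acting on the coefficients.

Fix a linear order on $E$.
For variables $y,z$ with labels $f,e$, define
\[
\pi_{f,e}(y,z):=\begin{cases}
y-z&\text{if $f,e$ are adjacent in $G$ and $f<e$},\\
z-y&\text{if $f,e$ are adjacent in $G$ and $e<f$},\\
1&\text{otherwise}.
\end{cases}
\]
Note that $\pi_{f,e}(y,z)=\pi_{e,f}(z,y)$.
For $F\in C_{n+1}$ and $\be\in E^n$, let
\begin{align}
\label{eq:iota}
(\iota_\lambda F)_{\be}(z):=\sum_{f\in E}[y^{w(f)-1}]\Big(\lambda_f(y)\prod_{i=1}^n\pi_{f,e_i}(y,z_i)\cdot F_{(f,\be)}(y,z)\Big).
\end{align}
This defines a map $C_{n+1}\to C_n$ that depends linearly on $\lambda$.
In $\iota_\lambda^2F$, the polynomial multiplying $F$ is symmetric in the two removed positions.
Hence $\iota_\lambda^2=0$.

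\begin{lemma}
\label{lem:decode}
If $\iota_{\lambda^K}\cdots\iota_{\lambda^1}$ is nonzero on $C_K$, then some set of weight at least $K$ is stable in $G$ and independent in $M$.
\end{lemma}
\begin{proof}
The product is nonzero on the signed sum of permutations of some monomial $z^\beta\in R_{\be}$ with $\be\in E^K$.
By (\ref{eq:iota}), its value there is the coefficient of $z_1^{w(e_1)-1}\cdots z_K^{w(e_K)-1}$ in
\begin{align}
\label{eq:product}
z^\beta\cdot\det\big(\lambda^i_{e_j}(z_j)\big)_{i,j\in[K]}\cdot\prod_{i<j}\pi_{e_i,e_j}(z_i,z_j).
\end{align}
By Lemma \ref{lem:diag}, there is $I\subseteq[K]$ with $\sum_{j\in I}w(e_j)\ge K$ such that (\ref{eq:product}) does not vanish identically on $\Delta_I$.
The last factor shows that no two of the labels $e_j$ $(j\in I)$ are adjacent.
On $\Delta_I$, a linear dependence among the vectors $a_{e_j}$ $(j\in I)$ would be a dependence among the corresponding columns of the determinant.
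Hence these vectors are independent, and in particular the labels are distinct.
The set $\{e_j\mid j\in I\}$ is as required.
\end{proof}

\begin{lemma}
\label{lem:exact}
If $n<\gamma(G,w-p_\lambda)$, then $(C,\iota_\lambda)$ is exact at $C_n$.
\end{lemma}
\begin{proof}
Let $u:=w-p_\lambda$, and take a stable set $J$ with $\gamma_J(u)>n$.
Let $\iota_J$ be the part of (\ref{eq:iota}) with $f\in J$.
It preserves the multiset $X$ of labels outside $J$, whereas the other terms decrease $|X|$.
We show that the $\iota_J$-complex belonging to each $X$ with $|X|\le n$ is acyclic.
This suffices.
Indeed, the part of a cycle $F\in C_n$ with the largest $|X|$ is an $\iota_J$-cycle, so it equals $\iota_JF'$ for some $F'$ with the same $|X|$.
The cycle $F-\iota_\lambda F'$ has smaller $|X|$, and we can repeat.

Fix $X$, and let $Y$ be the space of alternating tensors with label multiset $X$.
The complex belonging to $X$ is $\Lambda(\bigoplus_{j\in J}T_j)\otimes Y$.
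For $j\in J$, let $\Theta_j(y)$ be the product of $\pi_{j,e}(y,z)$ over the variables $z$ of $Y$, where $e$ is the label of $z$.
The coefficients of these polynomials act on $Y$ as commuting operators.
Since $J$ is stable, no other factors occur in $\iota_J$.
Thus $\iota_J$ is the contraction by the functional
\[
\kappa(g):=[y^{w(j)-1}]\big(\lambda_j(y)\Theta_j(y)g(y)\big)\qquad(g\in T_j,\ j\in J).
\]

Since $|X|<\gamma_J(u)$, some $j\in J$ has $b<u(j)$ neighbors in $X$.
The polynomial $\Theta_j$ has degree $b$ and leading coefficient $\varepsilon\in\{1,-1\}$.
As $u(j)>0$, we can write $\lambda_j(y)=y^{p_\lambda(j)}\eta(y)$ with $\eta$ invertible in $T_j$.
Let
\begin{align}
\label{eq:g}
g(y):=\varepsilon\,\eta(y)^{-1}y^{u(j)-1-b}\in T_j .
\end{align}
Then $\kappa(g)=\varepsilon[y^b]\Theta_j=1$.
By (\ref{eq:homotopy}), multiplication by $g$ is a contracting homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hall}]
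Let $K$ be the minimum in the statement.
It is finite, because $\gamma(G,0)=0$.
Suppose that $(C,\iota_\lambda)$ is not exact at $C_n$.
By Lemma \ref{lem:exact}, we have $\gamma(G,w-p_\lambda)\le n$, and hence $\hat r(p_\lambda)\ge K-n$.
There are finitely many possible vectors $p_\lambda$.
By Lemma \ref{lem:codim}, the set of all such $\lambda$ therefore has codimension at least $K-n$.
Lemma \ref{lem:pencil} gives a nonzero product of $K$ maps, and Lemma \ref{lem:decode} gives the required set.
\end{proof}

\section{Applications and tightness}
\label{sec:app}
In this section, we specialize Theorem \ref{thm:hall} to rainbow matchings and deduce Theorem \ref{thm:ryser}.

\subsection{Weighted rainbow matchings}
Let $E$ be a finite family of sets, each of size at most $\ell$, where $\ell\ge1$ and repetitions are allowed.
Each $e\in E$ has a color $a(e)\in A$ and a weight $w(e)\in\Zp$.
A matching is \textit{rainbow} if its members have distinct colors.

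\begin{corollary}
\label{cor:rainbow}
There exist a rainbow matching $I$ and a vector $y\in\Zp^A$ such that every matching $J\subseteq E$, rainbow or not, satisfies
\[
\ell\, y(A)+\sum_{e\in J}\big(w(e)-y(a(e))\big)\le \ell\, w(I).
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:hall} to the intersection graph $G$ of $E$ and the partition matroid of the colors.
Let $I$ be the resulting set, and let $p$ attain the minimum.
Let $y(a)$ be the largest value of $p$ on the color $a$, or $0$ if that color is unused.
Then $y(A)=\hat r(p)$.
Every member of $E$ meets at most $\ell$ members of a matching $J$.
Hence
\[
\ell\,\gamma(G,w-p)\ge(w-p)(J)\ge\sum_{e\in J}\big(w(e)-y(a(e))\big).
\]
The claim now follows from $w(I)\ge\hat r(p)+\gamma(G,w-p)$.
\end{proof}

For $w=\mathbf 1$, this is the deficiency form of the Aharoni--Haxell theorem that underlies \cite{aharoni}.

\subsection{Covers in $3$-partite hypergraphs}
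We use Egerv\'ary's theorem \cite{egervary}: every bipartite multigraph $B$ with nonnegative integer edge weights $u$ satisfies $\tau_u(B)=\nu_u(B)$.

\begin{proof}[Proof of Theorem \ref{thm:ryser}]
Suppose first that $c=\mathbf 1$ and that every edge meets all three parts.
Regard $e$ as the bipartite edge $e\setminus V_1$, colored by its vertex $a(e)\in V_1$.
The rainbow matchings of this bipartite multigraph $B$ are exactly the matchings of $H$.
Let $u(e):=\max\{0,w(e)-y(a(e))\}$, where $y\in\Zp^{V_1}$ is given by Corollary \ref{cor:rainbow} with $\ell=2$.
Then
\[
2y(V_1)+\nu_u(B)\le2\nu_w(H).
\]
Extend $y$ to $V_2\cup V_3$ by a $u$-cover of $B$ of size $\nu_u(B)$.
The result is a $w$-cover of $H$ with $2y(V_1)+y(V_2\cup V_3)\le2\nu_w(H)$, as required.

Now let $c$ be arbitrary, with every edge still meeting all three parts.
If $c(v)=0$, put $y(v):=\max_e w(e)$ and delete $v$ and its edges.
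Replace each remaining vertex $v$ by $c(v)$ copies.
Replace each edge $e$ by all triples of copies of its vertices, each of weight $w(e)$.
Apply the first case to the new hypergraph.
Its matching projects to a $c$-matching of the same weight.
Define $y(v)$ as the smallest value of its cover on a copy of $v$.
The triple of minimizing copies shows that $y(e)\ge w(e)$, and $c(v)y(v)$ is at most the total value on the copies of $v$.
Thus the inequality is preserved.

Finally, if an edge misses a part, give it a new private vertex in that part, with capacity $2\max_v c(v)$.
The $c$-matchings do not change.
In the resulting cover, move the value on each new vertex to an original vertex of its edge.
This does not increase the left-hand side of the inequality.
\end{proof}

The standard example shows tightness.
Let each part be a copy of $\{0,1\}$, and take the four edges $000$, $011$, $101$, and $110$, all of weight $W$.
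Any two edges meet, so $\nu_w=W$.
Every vertex lies in two edges, so summing the four covering constraints gives $\tau_w\ge2W$.
The three partition matroids of this hypergraph show that Theorem \ref{thm:poly} is tight as well.

\section{Three linear polymatroids}
\label{sec:poly}
In this section, we prove Theorem \ref{thm:poly}.
The main step is the following statement on matroids.

\begin{theorem}
\label{thm:matroid}
Let $M_1,M_2,M_3$ be matroids on $E$ that are linear over the same field, and let $r_1$ be the rank function of $M_1$.
For $u\in\Zp^E$, let $\omega(u)$ be the maximum $u$-weight of a common independent set of $M_2$ and $M_3$.
For every $w\in\Zp^E$, some common independent set $I$ of all three matroids satisfies
\[
w(I)\ge\min\left\{\hat r_1(p)+\tfrac12\,\omega(w-p)\ \middle|\ p\in\mathbb Z^E,\ 0\le p\le w\right\}.
\]
\end{theorem}

The complex used for Theorem \ref{thm:matroid} has a second differential, so we first extend Lemma \ref{lem:pencil}.
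We use two standard facts \cite[Theorems III.2.7 and III.5.1]{hartshorne}.
The cohomology of a coherent sheaf vanishes above the dimension of its support.
On $\mathbb P^{K-1}$, the sheaves $\cO(-1),\ldots,\cO(-K+1)$ have no cohomology.

\begin{lemma}
\label{lem:pencil2}
Let $L$ and $C=\bigoplus_{n,h\ge0}C_{n,h}$ be finite-dimensional, with $C_{0,0}=\F$ and $C_{0,h}=0$ for $h>0$.
Let $\partial:C_{n,h}\to C_{n,h-1}$ and $\iota_\lambda:C_{n,h}\to C_{n-1,h}$ be commuting maps of square zero, where $\iota_\lambda$ depends linearly on $\lambda\in L$.
Grade $C$ by $n+h$, and let $D_\lambda:=\iota_\lambda+(-1)^n\partial$.
Suppose that for each $d<K$, the set of $\lambda$ for which $(C,D_\lambda)$ is not exact in degree $d$ has codimension at least $K-d$.
Then some product $\iota_{\lambda^K}\cdots\iota_{\lambda^1}:C_{K,0}\to C_{0,0}$ is nonzero.
\end{lemma}
\begin{proof}
We may assume $K\ge1$.
The complex is not exact in degree $0$ at $\lambda=0$, so $\dim L\ge K$.
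Replace $L$ by a general subspace of dimension $K$.
The exceptional set in degree $d$ then lies in finitely many subspaces of dimension at most $d$.

On $X:=\mathbb P(L)=\mathbb P^{K-1}$, the maps $D_\lambda$ define a complex $\mathcal C$ of vector bundles with terms $\mathcal C_d=\bigoplus_{n+h=d}C_{n,h}\otimes\cO(-n)$.
Its $d$-th homology sheaf $\mathcal H_d$ vanishes near every point at which the fiber is exact in degree $d$.
Hence the support of $\mathcal H_d$ has dimension less than $d$, and it is empty for $d=0$.
For $d\ge K$, this holds simply because $\dim X=K-1$.
It follows that $H^d(X,\mathcal H_d)=0$ for all $d$.
By the hypercohomology spectral sequence, $\mathbb H^0(X,\mathcal C)=0$.

Let $\mathcal K$ be the Koszul complex, with terms $\mathcal K_n=\Lambda^nL^*\otimes\cO(-n)$.
Send $F\in C_{n,0}$ to the alternating form $(\lambda^1,\ldots,\lambda^n)\mapsto\iota_{\lambda^n}\cdots\iota_{\lambda^1}F$, and send $C_{n,h}$ to zero for $h>0$.
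The form attached to $\partial F$ is zero for $F\in C_{n,1}$, because $\partial$ commutes with the maps $\iota_\lambda$ and $C_{0,1}=0$.
We thus obtain a chain map $\mathcal C\to\mathcal K$ that is the identity in degree $0$.

Suppose that all products of $K$ maps vanish.
Then this chain map takes values in the subcomplex $\mathcal K_{<K}$ of degrees less than $K$.
The inclusion $\cO=\mathcal K_0\to\mathcal K_{<K}$ therefore factors through $\mathcal C$, and it induces zero on $\mathbb H^0$.
But the terms of its cokernel have no cohomology, so it induces an isomorphism from $H^0(X,\cO)=\F$.
This is a contradiction.
\end{proof}

We keep $W$, $L$, $p_\lambda$, $T$, and $R_{\be}$ from Section \ref{sec:hall}, with $M:=M_1$.
Consider one of $M_2,M_3$, represented by vectors $v_e$ in a finite-dimensional space $U'$.
Let $\Phi$ be the space of polynomials $\varphi(t)$ of degree less than $W^2$ with coefficients in $(U')^*$.
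For a tuple $\be\in E^n$ in which the label $f$ occurs $m(f)$ times, define
\[
P_f(t):=\prod_{i:\,e_i=f}(t-z_i),\qquad B(\be):=\{(f,s)\mid f\in E,\ 0\le s<m(f)\}.
\]
Note that $|B(\be)|=n$.
For $(f,s)\in B(\be)$, let $\ell_{f,s}(\varphi)\in\F[z]$ be the coefficient of $t^s$ in the remainder of $\langle\varphi(t),v_f\rangle$ modulo $P_f(t)$.
These functionals act on $\F[z]\otimes\Lambda\Phi$ as contractions, which anticommute and have square zero.
For $B\subseteq B(\be)$, let $\ell_B$ be the product of the $\ell_\beta$ $(\beta\in B)$ in lexicographic order.

Introduce formal symbols $c^\alpha$ for $\alpha\in\Zp^{B(\be)}$, and define a complex $Z(\be)$ by
\[
Z_h(\be):=\bigoplus_{|\alpha|=h}\big(\F[z]\otimes\Lambda^{n+h}\Phi\big)c^\alpha,\qquad
\partial(\xi c^\alpha):=\sum_{\beta:\,\alpha(\beta)>0}(\ell_\beta\xi)\,c^{\alpha-\chi_{\{\beta\}}}.
\]
This is the Eagon--Northcott complex of the functionals $\ell_\beta$, without its last term.
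For the empty tuple, it is $\F$ in degree $0$.

Let $\be'$ be obtained from $\be$ by deleting some positions, and let $\ell'_\beta$ denote its functionals.
We have $B(\be')\subseteq B(\be)$, and we put $B^-:=B(\be)\setminus B(\be')$.
The new polynomial $P'_f$ divides $P_f$.
Reducing first modulo $P_f$ and then modulo $P'_f$ shows that $\ell'_\beta-\ell_\beta$ is an $\F[z]$-linear combination of the functionals indexed by $B^-$.
Hence
\begin{align}
\label{eq:compat}
\ell'_\beta\,\ell_{B^-}=\ell_\beta\,\ell_{B^-}\qquad\text{for every }\beta\in B(\be').
\end{align}
Let $\sigma$ be the sign of the shuffle that sorts $(B(\be'),B^-)$.
Define a map $\rho_{\be,\be'}$ from $Z(\be)$ to $Z(\be')$, with coefficients extended to the variables of $\be$, by
\[
\rho_{\be,\be'}(\xi c^\alpha):=\begin{cases}
\sigma\,(-1)^{|\alpha||B^-|}\,(\ell_{B^-}\xi)\,c^\alpha&\text{if $\alpha$ vanishes on $B^-$},\\
0&\text{otherwise}.
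\end{cases}
\]
This is a chain map.
When $\alpha$ vanishes on $B^-$, this follows from (\ref{eq:compat}) and anticommutation.
Otherwise, it follows from $\ell_{B^-}\ell_\beta=0$ for $\beta\in B^-$.
Equation (\ref{eq:compat}) also gives $\rho_{\be',\be''}\rho_{\be,\be'}=\rho_{\be,\be''}$.
All these maps depend only on the sets of labeled variables, and not on the order of the positions.

We carry out this construction for both $M_2$ and $M_3$, and distinguish the two by superscripts.
From now on, $\partial$ and $\rho$ denote the induced maps on the tensor product $Z^2(\be)\otimes_{\F[z]}Z^3(\be)$.
The degree-$h$ part of this product is $\F[z]\otimes Y_h(m)$, where the vector space $Y_h(m)$ depends only on the multiplicity vector $m$ of $\be$.
Let $\Lambda_m\subseteq\Lambda^{|m|}T$ be the space of alternating tensors with multiplicity vector $m$, and define
\[
C_{n,h}:=\bigoplus_{|m|=n}\Lambda_m\otimes Y_h(m),\qquad
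(\iota_\lambda F)_{\be}:=\sum_{f\in E}[y^{w(f)-1}]\Big(\lambda_f(y)\,\rho_{(f,\be),\be}F_{(f,\be)}(y,z)\Big).
\]
The entries of $\partial$ are invariant under permutations, so $\partial$ acts on $C$.
It commutes with $\iota_\lambda$ because $\rho$ is a chain map.
The map $\rho_{(f,g,\be),\be}$ is symmetric in the two removed positions, so $\iota_\lambda^2=0$.
Since $\Lambda_m=0$ unless $m\le w$, the space $C$ is finite-dimensional.
We are therefore in the setting of Lemma \ref{lem:pencil2}.

\begin{lemma}
\label{lem:exact2}
If $2d<\omega(w-p_\lambda)$, then $(C,D_\lambda)$ is exact in degree $d$.
\end{lemma}
\begin{proof}
Let $u:=w-p_\lambda$, and take a common independent set $J$ of $M_2$ and $M_3$ with $u(J)>2d$.
We repeatedly use the fact that a finitely filtered complex is exact in degree $d$ if its successive quotients are.

\smallskip
\noindent\textit{Step 1: reduction to one element of $J$.}
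For $i=2,3$, extend $(v^i_j)_{j\in J}$ to a basis.
The dual basis gives a decomposition $\Phi^i=\Phi^i_0\oplus\bigoplus_{j\in J}\Phi^i_j$.
Here $\Phi^i_j$ is identified with the scalar polynomials of degree less than $W^2$, and $\ell^i_{j,s}$ vanishes on all summands other than $\Phi^i_j$.
For a monomial basis vector of $C$, let $h^i_f$ be the sum of the exponents $\alpha^i(f,s)$ over $s$.
Let $k^i_j$ be its number of wedge factors from $\Phi^i_j$.
Define
\[
\deg_f:=m(f)+h^2_f+h^3_f\quad(f\in E),\qquad b^i_j:=k^i_j-m(j)-h^i_j\quad(j\in J).
\]
The total degree is $\sum_f\deg_f$.
We can write $D_\lambda=\sum_fD_f$, where $D_f$ decreases $\deg_f$ by one and preserves the other degrees.

Filter by $\delta:=\sum_{f\notin J}\deg_f$.
Only the quotients with $\delta\le d$ have terms of degree $d$, and we show that they are acyclic.
Their differential is $\sum_{j\in J}D_j$, which preserves every $b^i_j$.
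So each quotient splits according to these numbers.
The total number of wedge factors from $\Phi^i$ is $\sum_f(m(f)+h^i_f)$, and hence $\sum_{j\in J}b^i_j\le\delta$ for $i=2,3$.
Since $2\delta<u(J)$, in each summand there is $j\in J$ with
\begin{align}
\label{eq:load}
b^2_j+b^3_j<u(j).
\end{align}
Filter this summand by $\sum_{f\ne j}\deg_f$, so that only $D_j$ remains.
The map $D_j$ does not involve variables, symbols, or wedge factors that do not belong to $j$.
We may therefore fix all of these and drop them.
This affects only signs depending on $m(j)$, $h^2_j$, and $h^3_j$, which play no role below.
Write $m:=m(j)$ and $b^i:=b^i_j$.

\smallskip
\noindent\textit{Step 2: the homology of $\partial$.}
Fix $m\le w(j)$, and call the variables $y_1,\ldots,y_m$.
Let $A$ be the image of the ring of symmetric polynomials in $\F[y_1,\ldots,y_m]/(y_1^{w(j)},\ldots,y_m^{w(j)})$.
Then $\Lambda^mT_j$ is an $A$-module.
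The polynomial $P:=\prod_a(t-y_a)$ divides $t^{mw(j)}$ in $A[t]$, and hence it divides $t^{W^2}$.
Therefore
\[
A\otimes\Phi^i_j=A[t]/(t^{W^2})=\langle1,t,\ldots,t^{m-1}\rangle\oplus(P).
\]
The functionals $\ell^i_{j,s}$ are the coordinates of the first summand, and they vanish on the ideal $(P)$.

For each $i$, the $\partial$-complex is thus a graded piece of the tensor product of $\Lambda(P)$ with $m$ elementary complexes.
The $s$-th of these has basis $\{c^a,t^sc^a\mid a\ge0\}$, and its differential sends $t^sc^{a+1}$ to $c^a$.
It is the direct sum of $A\,t^sc^0$ and a contractible complex.
Hence the $\partial$-complex is homotopy equivalent over $A$ to
\[
(1\wedge t\wedge\cdots\wedge t^{m-1})\wedge\Lambda^{b^i}(P),
\]
placed at $\alpha=0$.
If some $b^i$ is negative, this module is zero and we are done.
Assume that $b^2,b^3\ge0$.

Let $Q:=\F[t]/(t^{W^2})$ and $Y:=\Lambda^{b^2}Q\otimes\Lambda^{b^3}Q$.
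Let $\Theta(y)$ be the operator on $Y[y]$ induced by multiplication by $t-y$ on $Q[y]$.
It is a polynomial in $y$ of degree at most $b:=b^2+b^3$, and $[y^b]\Theta=(-1)^b$.
Its coefficients commute, because $t-y$ and $t-y'$ commute.
The ideal $(P)$ is a direct summand and is the image of multiplication by $P$.
It follows that the $\partial$-homology of our complex at $m$ is
\[
H_m:=\Theta(y_1)\cdots\Theta(y_m)\,\big(\Lambda^mT_j\otimes Y\big)\ \subseteq\ \Lambda^mT_j\otimes Y .
\]

\smallskip
\noindent\textit{Step 3: the induced differential.}
Removing one variable applies $\ell^i_{j,m-1}$ for $i=2,3$.
Up to sign, this deletes the factor $t^{m-1}$ from $1\wedge\cdots\wedge t^{m-1}$ and leaves the factors from $(P)$ unchanged.
So the induced map $H_m\to H_{m-1}$ is, up to a sign depending on $m$, the contraction by
\[
\kappa(g):=[y^{w(j)-1}]\big(\lambda_j(y)g(y)\big).
\]
By (\ref{eq:load}), we have $b<u(j)$.
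Define $g$ by (\ref{eq:g}) with $\varepsilon:=(-1)^b$.
Then $\kappa(g\Theta)=1$.
Exterior multiplication by $g(y)\Theta(y)$ maps $H_m$ into $H_{m+1}$, since it supplies the factor $\Theta$ for the new variable.
By (\ref{eq:homotopy}), the complex $(H_m,\kappa)$ is acyclic.
The $\partial$-homology is concentrated at $\alpha=0$, so filtering by $m$ shows that the $D_j$-complex is acyclic too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
Let $K$ be the minimum in the statement, rounded up to an integer.
If $(C,D_\lambda)$ is not exact in degree $d$, then $\omega(w-p_\lambda)\le2d$ by Lemma \ref{lem:exact2}.
As $\hat r_1(p_\lambda)$ is an integer, we obtain $\hat r_1(p_\lambda)\ge K-d$.
By Lemmas \ref{lem:codim} and \ref{lem:pencil2}, some product $\iota_{\lambda^K}\cdots\iota_{\lambda^1}$ is nonzero on $C_{K,0}$.

We evaluate this product on a basis vector, as in Lemma \ref{lem:decode}.
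This gives $\be\in E^K$, a monomial $z^\beta$, and elements $\xi^i\in\Lambda^K\Phi^i$ such that
\[
z^\beta\cdot\det\big(\lambda^i_{e_j}(z_j)\big)_{i,j\in[K]}\cdot\ell^2_{B(\be)}(\xi^2)\cdot\ell^3_{B(\be)}(\xi^3)
\]
has a nonzero coefficient at $z_1^{w(e_1)-1}\cdots z_K^{w(e_K)-1}$.
By Lemma \ref{lem:diag}, this polynomial is nonzero at some point of a diagonal $\Delta_I$ with $\sum_{j\in I}w(e_j)\ge K$.
As before, the determinant shows that the labels $e_j$ $(j\in I)$ are distinct and form an independent set of $M_1$.

Let $t_0$ be the common value of the coordinates in $I$ at this point.
For $j\in I$, we have $P_{e_j}(t_0)=0$, and so
\[
\sum_s t_0^s\,\ell^i_{e_j,s}(\varphi)=\langle\varphi(t_0),v^i_{e_j}\rangle\qquad(i=2,3).
\]
A linear dependence among the vectors $v^i_{e_j}$ $(j\in I)$ would thus give a nontrivial dependence among the functionals $\ell^i_\beta$.
Their product $\ell^i_{B(\be)}$ would then vanish at this point, a contradiction.
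Hence $\{e_j\mid j\in I\}$ is also independent in $M_2$ and $M_3$.
\end{proof}

To finish, we use the integer form of the weighted matroid intersection theorem \cite{edmonds}; see also \cite[Chapter 41]{schrijver}.
It states that for every $u\in\Zp^E$, there are $p_2,p_3\in\Zp^E$ with $p_2+p_3\ge u$ and $\hat r_2(p_2)+\hat r_3(p_3)=\omega(u)$, where $r_i$ is the rank function of $M_i$.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $f_i$ be represented by subspaces $U^i_e$.
Let $\mathcal B^i_e$ be a basis of $U^i_e$, with the convention $\mathcal B^i_e:=\{0\}$ when $U^i_e=0$.
Let $\widetilde E$ be the set of all $(e,b_1,b_2,b_3)$ with $e\in E$ and $b_i\in\mathcal B^i_e$.
We give such an element the weight $w(e)$, and represent it by $b_i$ in a matroid $M_i$ on $\widetilde E$.
For a common independent set of the three matroids, let $x(e)$ count its elements with first coordinate $e$.
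Then $x(S)\le f_i(S)$ for all $S$ and $i$, so the set has weight at most $\nu$.

By Theorem \ref{thm:matroid} and the weighted matroid intersection theorem, there are $p_1,p_2,p_3\in\Zp^{\widetilde E}$ whose sum is at least the weight vector, and for which
\[
2\hat r_1(p_1)+\hat r_2(p_2)+\hat r_3(p_3)\le2\nu .
\]
Define
\[
q_i(e):=\min_{b\in\mathcal B^i_e}\ \max\{p_i(e,b_1,b_2,b_3)\mid b_i=b\}.
\]
The element formed by the three minimizing vectors shows that $q_1(e)+q_2(e)+q_3(e)\ge w(e)$.
If $q_i(e)\ge s$, then every vector of $\mathcal B^i_e$ represents in $M_i$ some element on which $p_i\ge s$.
Hence $f_i(\{q_i\ge s\})\le r_i(\{p_i\ge s\})$ for every $s\ge1$.
Summing over $s$ gives $\hat f_i(q_i)\le\hat r_i(p_i)$, which completes the proof.
\end{proof}

\end{document}
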